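\documentclass[11pt, a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\h}{\mathfrak{h}}

\title{Factorization structures, curves, and decomposability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 15A69, 52B11}
\keywords{factorization structure, Segre-Veronese factorization structure, factorization curve, decomposable curve}

\begin{document}

\begin{abstract}
A factorization structure is an $(m+1)$-dimensional space of tensors carrying $m$ distinguished projective curves. Púček proved that it is of Segre-Veronese type if and only if all these curves are decomposable. This article gives a short proof of that theorem. Tensors are written as polynomials, and a triangular matrix of values and first derivatives shows that the curves span the space. No induction, quotient or complexification is needed. The article then takes the same computation to second order and proves that every factorization curve is decomposable, which answers a question of Púček. Hence every real or complex factorization structure is of Segre-Veronese type.
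\end{abstract}

\maketitle

\thispagestyle{empty}

This paper gives an elementary proof of the characterisation of Segre-Veronese factorization structures, and then shows that the condition appearing in the characterisation is always satisfied.

Factorization structures originate in the work of Apostolov, Calderbank and Gauduchon on extremal toric 4-orbifolds \cite[Appendix A]{acg}, which contains their classification in dimension 2. Púček studied them in all dimensions in his thesis \cite{thesis} and in \cite{pucek}, and they have since been applied to polytopes \cite{bp} and to extremal Kähler metrics \cite{separable}. The thesis conjectures that they are always decomposable, and describes the decomposable ones as Segre-Veronese. In \cite{pucek} the description is Theorem 2.6.2 and the conjecture is Question 1. The later article \cite{separable} presents the Segre-Veronese structures as the only known examples.\\

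To see what is at stake, consider the $(m+1)$-dimensional space spanned by the elementary symmetric polynomials in $x_1,\ldots,x_m$. Up to scale, its only element vanishing on the hyperplane $x_j=t$ is
\[
(x_1-t)\cdots(x_m-t).
\]
As $t$ varies, this element traces a rational normal curve, which spans the whole space. In general, a \textit{factorization structure} is an $(m+1)$-dimensional space of polynomials, affine in each of $m$ variables, in which a generic hyperplane $x_j=t$ singles out one element up to scale, for each $j$. It therefore carries $m$ curves. A curve is \textit{decomposable} if it occurs among the $m$ curves as many times as its degree. The structure is of \textit{Segre-Veronese type} if it is assembled from copies of the above example in disjoint groups of variables, each copy multiplied by a polynomial in the remaining variables.

The theorem of \cite{pucek} says that a factorization structure whose curves are all decomposable is of Segre-Veronese type. One has to find the shape of a decomposable curve, and to show that the curves span. In \cite{pucek}, the shape is found over $\mathbb{C}$ using function fields, and is transferred to $\mathbb{R}$ by complexification. Spanning is proved by induction on $m$, starting from the classification in dimension 2. The induction needs the theorem that a generic quotient of a factorization structure is again one. That theorem is proved by a further induction, using Schubert varieties and an auxiliary class of weak factorization structures \cite[Section 2.5]{pucek}.

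Here the shape follows from unique factorization of polynomials, and spanning follows from one observation. At a generic point $p$, the elements vanishing on $x_1=p_1,\ldots,x_m=p_m$ have non-zero differentials along $dx_1,\ldots,dx_m$ respectively. Together with any element which does not vanish at $p$, they form a basis. The vanishing of the off-diagonal derivatives is equivalent to the generalised Vandermonde identity of \cite[Remark 3.3.3]{pucek}, and the diagonal ones enter the separable Kähler metrics of \cite[Section 1.5]{pucek}. Our contribution is to use these derivatives in place of the theory of quotients.\\

Section~\ref{s1} recalls the definitions and translates them into polynomials. Sections \ref{curves}--\ref{main section} contain the complete proof of Púček's theorem (Theorem~\ref{main thm}). Section~\ref{all section}, which that proof does not use, shows that all factorization curves are decomposable (Theorem~\ref{all thm}). No result of the cited works is assumed.

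\tableofcontents

\section{Factorization structures}\label{s1}

Throughout, $\F$ is $\mathbb{R}$ or $\mathbb{C}$, and $V_1,\ldots,V_m$ are 2-dimensional vector spaces over $\F$. We put $V^*=V_1^*\otimes\cdots\otimes V_m^*$ and call its factors \textit{slots}. For $\ell\in\PP(V_j)$ with annihilator $\ell^0\subset V_j^*$, let
\[
\Sigma_{j,\ell}^0=V_1^*\otimes\cdots\otimes V_{j-1}^*\otimes\ell^0\otimes V_{j+1}^*\otimes\cdots\otimes V_m^*.
\]
On a projective line, \textit{generic} means outside a finite set. The definitions below are those of \cite{pucek}, with an inclusion identified with its image.

\begin{defn}
A \textit{factorization structure} of dimension $m$ is an $(m+1)$-dimensional subspace $\h\subset V^*$ such that
\begin{equation}\label{fs}
\dim\left(\h\cap\Sigma_{j,\ell}^0\right)=1
\end{equation}
for each $j$ and generic $\ell\in\PP(V_j)$. Two factorization structures are \textit{isomorphic} if one is carried onto the other by a permutation of slots followed by linear isomorphisms in the individual slots.
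\end{defn}

\subsection{Tensors as polynomials}
Choose a basis of each $V_j$, and identify $V_j^*$ with $\langle 1,x_j\rangle$ by evaluating on the vector $(1,x_j)$. Then $V^*$ is the space of polynomials in $\F[x]=\F[x_1,\ldots,x_m]$ of degree at most one in each variable. We write $c\in\F$ for the point $[1:c]\in\PP(V_j)$, so that $\Sigma_{j,c}^0$ consists of the elements of $V^*$ divisible by $x_j-c$.

A polynomial \textit{involves} a variable if it has positive degree in it, and is \textit{free} of it otherwise. If a non-zero product has degree at most one in $x_i$, then at most one of its factors involves $x_i$. We use this without further comment, and we abbreviate $\partial/\partial x_i$ to $\partial_i$.

\subsection{Segre-Veronese factorization structures}
\begin{defn}
Let $m=d_1+\cdots+d_k$ with all $d_r\geq1$, let $W_1,\ldots,W_k$ be 2-dimensional spaces, and let $\Gamma_r\in\bigotimes_{q\neq r}(W_q^*)^{\otimes d_q}$ be non-zero tensors. A factorization structure is of \textit{Segre-Veronese type} if it is isomorphic to one of the form
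\[
\sum_{r=1}^k \operatorname{ins}_r\left(S^{d_r}W_r^*\otimes\Gamma_r\right)\subset\bigotimes_{r=1}^k(W_r^*)^{\otimes d_r},
\]
where $\operatorname{ins}_r$ moves the symmetric factor into the $r$th group of slots.
\end{defn}

For $S\subset\{1,\ldots,m\}$, let $E(S)$ be the span of the coefficients of $\prod_{i\in S}(x_i-t)$ as a polynomial in $t$. These are the elementary symmetric polynomials up to sign, so $E(S)$ is the space of symmetric tensors in the slots $S$. Thus Segre-Veronese type means that, up to isomorphism,
\begin{equation}\label{SV}
\h=\Gamma_1E(S_1)+\cdots+\Gamma_kE(S_k),
\end{equation}
where $S_1,\ldots,S_k$ is a partition of $\{1,\ldots,m\}$ and $\Gamma_r\in V^*$ is non-zero and free of $x_i$ for $i\in S_r$.

\section{Structure theory}\label{s2}

We fix a factorization structure $\h$ of dimension $m$. We write $\h[t]\subset\F[t,x]$ for the polynomials in $t$ with coefficients in $\h$, and $F(c)\in\h$ for the value of $F\in\h[t]$ at $t=c$.

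\subsection{Factorization curves}\label{curves}
The \textit{factorization curve} $\psi_j:\PP(V_j)\to\PP(\h)$ is the regular map given generically by $\ell\mapsto\h\cap\Sigma_{j,\ell}^0$. It is constructed as follows.

\begin{lemma}\label{F lemma}
For each $j$ there is a non-zero $F_j\in\h[t]$, unique up to a scalar, which is divisible by $x_j-t$ and has no non-constant factor in $\F[t]$. For generic $c$, the value $F_j(c)$ spans $\h\cap\Sigma_{j,c}^0$.
\end{lemma}
\begin{proof}
In a basis $h_0,\ldots,h_m$ of $\h$, the map $h\mapsto h|_{x_j=t}$ is a matrix with entries in $\F[t]$. By \eqref{fs} it has rank $m$ at generic values of $t$, so its kernel over $\F(t)$ is a line. This line contains a vector $(u_0,\ldots,u_m)$ of polynomials with no common factor, unique up to a scalar. Put $F_j=\sum u_ah_a$. As the $h_a$ are independent, a polynomial in $t$ divides $F_j$ exactly when it divides every $u_a$. In particular $F_j(c)\neq0$ for all $c$, which gives the last claim.
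\end{proof}

Hence $\psi_j(c)=\langle F_j(c)\rangle$ for $c\in\F$, and homogenising the $u_a$ defines $\psi_j$ at the remaining point. So $\deg\psi_j$ is the degree of $F_j$ in $t$, and the span of $\psi_j$ is the span of the coefficients of $F_j$.

The quotient $F_j/(x_j-t)$ is free of $x_j$. Renaming $t$ as $x_j$ in it gives a non-zero polynomial $T_j\in\F[x]$ with
\begin{equation}\label{T}
F_j=(x_j-t)\cdot T_j|_{x_j=t}.
\end{equation}
Put $f_0=F_1(0)$. We call $p\in\F^m$ \textit{regular} if the non-zero polynomial $f_0T_1\cdots T_m$ does not vanish at $p$. Regular points exist because $\F$ is infinite.

\begin{proposition}\label{span}
Let $p$ be regular and put $f_r=F_r(p_r)$ for $r=1,\ldots,m$. Then $f_0,f_1,\ldots,f_m$ is a basis of $\h$. In particular, $\h$ is the sum of the spans of its factorization curves.
\end{proposition}
\begin{proof}
By \eqref{T}, for $1\leq i,r\leq m$ we have
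\begin{equation}\label{jets}
f_r(p)=0,\qquad \partial_if_r(p)=\delta_{ir}T_r(p).
\end{equation}
Suppose that $\sum_{r=0}^m a_rf_r=0$. Evaluating at $p$ gives $a_0=0$. Applying $\partial_i$ and evaluating at $p$ then gives $a_i=0$. So we have $m+1$ independent vectors in $\h$, each lying on a factorization curve.
\end{proof}

\subsection{Decomposability}
\begin{defn}
Write $i\sim j$ if $\psi_i$ and $\psi_j$ have the same image. The curve $\psi_j$ is \textit{decomposable} if the equivalence class of $j$ has $\deg\psi_j$ elements.
\end{defn}

The next lemma is the polynomial form of \cite[Theorems 2.4.3 and 2.4.5]{pucek}. Note that an irreducible polynomial in $\F[t,x_i]$ of degree one in each variable has the form $\alpha-t\beta$, where $\alpha,\beta$ is a basis of $V_i^*$.

\begin{lemma}\label{shape}
The curve $\psi_j$ is decomposable if and only if
\begin{equation}\label{product}
F_j=\Gamma\prod_{i\in S}(\alpha_i-t\beta_i)
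\end{equation}
for some $S\subset\{1,\ldots,m\}$, bases $\alpha_i,\beta_i$ of $V_i^*$, and $\Gamma\in\F[x]$. In that case $S$ is the class of $j$.
\end{lemma}
\begin{proof}
Let $C$ be the class of $j$ and let $i\in C$. Each curve $\psi_r$ is injective on $\F$, since a non-zero element of $V^*$ is divisible by $x_r-c$ for at most one $c$. Hence $\psi_j(s)=\psi_i(c)$ for infinitely many pairs $(s,c)\in\F^2$, with no $s$ and no $c$ repeated. Write $F_j=A+x_iB$ with $A,B$ free of $x_i$. For these pairs $x_i-c$ divides $F_j(s)$, that is,
\[
A(s)=-cB(s).
\]
In particular $B\neq0$. Choose a monomial in $x$ whose coefficient $b\in\F[t]$ in $B$ is non-zero, and let $a\in\F[t]$ be its coefficient in $A$. Then $a(s)=-c\,b(s)$ for all our pairs. So $a/b$ is not constant, and $bA-aB$ is zero because it vanishes at infinitely many values of $t$. Therefore $bF_j=(a+bx_i)B$. It follows that
\[
P_i=(a+bx_i)/\gcd(a,b),
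\]
which is irreducible and involves both $t$ and $x_i$, divides $F_j$.

The $P_i$, $i\in C$, are distinct primes, so their product divides $F_j$. Comparing degrees in $t$ gives $|C|\leq\deg\psi_j$. If equality holds, then each $P_i$ has degree one in $t$ and the cofactor is free of $t$. This is \eqref{product} with $S=C$.

Conversely, assume \eqref{product} and let $i\in S$. The zero of $\alpha_i-t\beta_i$ in $\PP(V_i)$ is $g(t)$ for a projective isomorphism $g:\PP(V_j)\to\PP(V_i)$, and $F_j(c)\in\Sigma^0_{i,g(c)}$. By \eqref{fs}, the regular maps $\psi_j$ and $\psi_i\circ g$ agree generically, hence everywhere. Thus $S\subset C$, and $\deg\psi_j=|S|\leq|C|\leq\deg\psi_j$.
\end{proof}

\subsection{The characterisation of Segre-Veronese factorization structures}\label{main section}
We can now prove \cite[Theorem 2.6.2(ii)]{pucek} together with its converse. Part (i) of the cited theorem is the inductive step towards part (ii), and is a consequence of it.

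\begin{thm}\label{main thm}
A real or complex factorization structure is of Segre-Veronese type if and only if all its factorization curves are decomposable. It is the sum of the spans of these curves.
\end{thm}
\begin{proof}
The last sentence is contained in Proposition~\ref{span}.

Suppose that all curves are decomposable. Let $S_1,\ldots,S_k$ be the equivalence classes, choose $j_r\in S_r$, and write $F_{j_r}$ in the form \eqref{product}. Each slot $i$ lies in exactly one class, so it receives exactly one basis $\alpha_i,\beta_i$. Apply in each slot the linear isomorphism $\alpha_i\mapsto x_i$, $\beta_i\mapsto1$. This turns $F_{j_r}$ into
\begin{equation}\label{standard}
\Gamma_r\prod_{i\in S_r}(x_i-t),
\end{equation}
with $\Gamma_r$ non-zero and free of $t$ and of $x_i$, $i\in S_r$. The curves indexed by $S_r$ share one image, whose span is now $\Gamma_rE(S_r)$. Proposition~\ref{span} gives \eqref{SV}.

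Conversely, isomorphisms preserve decomposability, so let $\h$ be given by \eqref{SV} and let $j\in S_r$. The polynomial \eqref{standard} has the properties which characterise $F_j$ in Lemma~\ref{F lemma}. Hence $\psi_j$ is decomposable by Lemma~\ref{shape}.
\end{proof}

\subsection{Every factorization curve is decomposable}\label{all section}
To remove the hypothesis from Theorem~\ref{main thm}, we differentiate \eqref{T} once more. Recall that $T_j$ has degree at most one in each $x_i$, $i\neq j$, and has no non-constant factor in $\F[x_j]$. For $i\neq k$ define the differential operator
\[
L_{ik}=T_iT_k\,\partial_i\partial_k-T_k(\partial_kT_i)\,\partial_i-T_i(\partial_iT_k)\,\partial_k.
\]
Operators of this shape are classical. They give the Laplace equations of a conjugate net in the sense of Darboux, with the $T_j$ in the role of Lamé coefficients; see \cite[Section 3.2]{doliwa}. We need only the following property.

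\begin{lemma}\label{Laplace}
Every irreducible factor of $F_j$ which involves $t$ divides $L_{ik}F_j$, for all $i\neq k$.
\end{lemma}
\begin{proof}
Let $p$ be regular, and let $f_1,\ldots,f_m$ be as in Proposition~\ref{span}. By \eqref{T},
\[
\partial_i\partial_kf_r(p)=\delta_{ir}\,\partial_kT_i(p)+\delta_{kr}\,\partial_iT_k(p).
\]
Together with \eqref{jets}, this gives $(L_{ik}f_r)(p)=0$ for $r=1,\ldots,m$. For any $h\in\h$, the element $f_0(p)h-h(p)f_0$ vanishes at $p$, so it lies in the span of $f_1,\ldots,f_m$ by Proposition~\ref{span}. Hence
\[
f_0\,L_{ik}h=h\,L_{ik}f_0
\]
holds at every regular point, and therefore identically. Applied to the coefficients of $F_j$, this gives $f_0\,L_{ik}F_j=F_j\,L_{ik}f_0$. A polynomial involving $t$ does not divide $f_0$, and the claim follows.
\end{proof}

\begin{thm}\label{all thm}
Every factorization curve is decomposable. Consequently, every real or complex factorization structure is of Segre-Veronese type.
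\end{thm}
\begin{proof}
Fix $j$, and denote the substitution $x_j\mapsto t$ by a bar. Let $Q$ be an irreducible factor of $T_j$ which involves $x_j$. It also involves some $x_k$ with $k\neq j$. We show that $Q$ has degree one in $x_j$ and involves no third variable.

Write $T_j=QR_j$, so that
\[
F_j=(x_j-t)\bar R_j\bar Q.
\]
Both $R_j$ and $\partial_kQ$ are non-zero and free of $x_k$. The prime $\bar Q$ involves $t$ and $x_k$, so it divides no non-zero polynomial which is free of either of them.

First apply Lemma~\ref{Laplace} to $L_{jk}$. Modulo $\bar Q$ we have $\partial_jF_j\equiv0$, and so
\[
0\equiv L_{jk}F_j\equiv T_j\,\bar R_j\,(\partial_k\bar Q)\,\bigl(T_k-(x_j-t)\partial_jT_k\bigr).
\]
The last factor equals $\bar T_k$, because $T_k$ has degree at most one in $x_j$. None of the other three factors is divisible by $\bar Q$. Hence $\bar Q$ divides $\bar T_k$, that is, $Q$ divides $T_k$. In particular, $Q$ has degree one in $x_j$.

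Now suppose that $Q$ also involves $x_l$, where $l\neq j,k$. By the previous paragraph, applied to $k$ and to $l$, we have $T_k=QR_k$ and $T_l=QR_l$. Here $R_k$ is free of $x_l$, $R_l$ is free of $x_k$, and $R_j$ is free of both. Therefore
\[
L_{kl}F_j=QR_kR_l\cdot(x_j-t)\bar R_j\cdot
\bigl(Q\,\partial_k\partial_l\bar Q-\partial_lQ\,\partial_k\bar Q-\partial_kQ\,\partial_l\bar Q\bigr).
\]
The factor $QR_kR_l$ is free of $t$, and $(x_j-t)\bar R_j$ is free of $x_k$. By Lemma~\ref{Laplace}, $\bar Q$ divides the last factor. Setting $t=x_j$, we find that
\begin{equation}\label{two}
Q\ \text{ divides }\ 2\,\partial_kQ\,\partial_lQ.
\end{equation}
This is impossible, since $Q$ is prime and both derivatives are non-zero and of smaller total degree.

Thus every irreducible factor of $F_j=(x_j-t)\bar T_j$ which involves $t$ has the form $\alpha_i-t\beta_i$ for a basis $\alpha_i,\beta_i$ of some $V_i^*$. No slot occurs twice, because $F_j$ has degree at most one in each $x_i$. So $F_j$ has the form \eqref{product}, and Lemma~\ref{shape} and Theorem~\ref{main thm} finish the proof.
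\end{proof}

\begin{rem}
The proof of Theorem~\ref{main thm} works over any infinite field, and that of Theorem~\ref{all thm} over any infinite field of characteristic other than 2. The factor 2 in \eqref{two} is a real obstruction. Over an infinite field of characteristic 2, the space
\[
\bigl\langle\,1,\ x_1+x_2+x_3,\ x_1(x_2+x_3),\ x_2(x_1+x_3)\,\bigr\rangle
\]
is invariant under permutations of the variables, and its restriction to any plane $x_1=c$ is 3-dimensional. It is therefore a factorization structure. Here $F_1=(x_1+t)(t+x_2+x_3)$, which is not of the form \eqref{product}, so $\psi_1$ is not decomposable.
\end{rem}

\end{document}
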